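\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\sM}{\mathsf M}
\newcommand{\sv}{\mathsf v}
\newcommand{\sP}{\mathsf p}

\begin{document}

\title[Physical vacuum and time-dependent damping]{Global existence and optimal convergence rates for the compressible Euler equations with physical vacuum over the whole range of time-dependent damping}
\author{Claude}
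\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the physical vacuum problem for the isentropic Euler equations in $\R^d$ with friction $-a(t)\rho u$. For $a=\mu(1+t)^{-\lambda}$ we prove that small smooth perturbations of the expanding Barenblatt-type solution are global, for all $d\ge1$, $\gamma>1$, $\lambda\in\R$ and $\mu\ge0$, with no symmetry assumption. This disproves a blow-up conjecture of Pan. For $\mu>0$, the Barenblatt profile attracts these solutions exactly when $-1\le\lambda<1$, or $\lambda=1$ and $\mu\ge d(\gamma-1)/(d(\gamma-1)+2)$, and we find the optimal rate in each case. If $\gamma<1+2/d$, stability holds for every smooth $a\ge0$, with constants independent of $a$. If $\gamma>1+2/d$, it fails for some $a$ comparable to $1/(1+t)$. The proof rests on an exact weighted identity in Eulerian coordinates and needs neither curl estimates nor tangential vector fields.
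\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a gas that occupies a bounded region $\mathcal D(t)\subset\R^d$, is surrounded by vacuum, and moves according to
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0&&\text{in }\mathcal D(t),\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla(\rho^\gamma/\gamma)=-a(t)\rho u&&\text{in }\mathcal D(t),\\
&\rho>0\ \text{ in }\mathcal D(t),\qquad \rho=0&&\text{on }\partial\mathcal D(t).
\end{aligned}
\right.
\end{equation}
The boundary is carried by the velocity $u$. Here $\gamma>1$, and $a\ge0$ is a smooth function on $[0,\infty)$. We call a solution \emph{smooth} if $\rho^{\gamma-1}$ and $u$ are $C^\infty$ up to the boundary and the physical vacuum condition $\nabla\rho^{\gamma-1}\ne0$ holds on $\partial\mathcal D(t)$. The model coefficient is
\begin{equation}\label{power}
a(t)=\mu(1+t)^{-\lambda}.
\end{equation}

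Without friction, the local theory is due to Coutand--Shkoller \cite{CS}, Jang--Masmoudi \cite{JM} and Ifrim--Tataru \cite{IT}. Global solutions near the affine motions of Sideris \cite{Si} were constructed by Had\v zi\'c--Jang \cite{HJ} for $\gamma\le5/3$ and by Shkoller--Sideris \cite{SS} for all $\gamma$. For constant friction, Liu \cite{Liu} found explicit solutions that approach the Barenblatt solution of the porous medium equation. Their stability was proved by Luo--Zeng \cite{LZ} in one dimension and by Zeng \cite{Z1} under spherical symmetry. Almost global existence without symmetry was obtained in \cite{Z2}.

For the coefficient \eqref{power} and $d=1$, Pan \cite{Pan} proved global existence when $0<\lambda<1$, $\mu>0$, or $\lambda=1$, $\mu>2$; see \cite{Pan3} for spherical symmetry. Near a constant state with positive density, $(\lambda,\mu)=(1,2)$ is the threshold for blow-up \cite{Pan1,Pan2}. This led Pan to conjecture that small smooth solutions of the vacuum problem can blow up when $\lambda=1$, $0<\mu\le2$, or $\lambda>1$, $\mu>0$ \cite[Conjecture 2.4]{Pan}. The strongest result without symmetry that we know is due to Zeng \cite{Z3}, who proved global existence for $d=2,3$ and $a=(1+t)^{-\lambda}$, $0\le\lambda<1$. For weak solutions in one dimension, see \cite{LX} and its references.

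We prove the following, in every dimension and without symmetry.
\begin{itemize}
\item Global existence holds for all $\gamma>1$, $\lambda\in\R$ and $\mu\ge0$. In particular the conjecture is false.
\item There is a critical value of $\mu$ at $\lambda=1$, but it governs the limit profile and not the lifespan. It equals $\mu_c=d(\gamma-1)/(d(\gamma-1)+2)$. Whenever the Barenblatt profile attracts, we determine the optimal rate.
\item For $\gamma<1+2/d$, stability requires no assumption on $a\ge0$. For $\gamma>1+2/d$, some assumption is necessary.
\end{itemize}
At $\gamma=1+2/d$ our results cover all the coefficients \eqref{power} and many others, but we do not decide the case of arbitrary $a$. We work with $C^\infty$ data that are small in a norm of finite order. For $d=1$, our existence theorem uses two more derivatives than \cite{Pan}, and the optimal rates use more still.

The global results for smooth solutions quoted above use Lagrangian coordinates. We stay in Eulerian self-similar variables, where the system is quadratic and the friction enters through one scalar function. The weighted spaces are those of \cite{JM,IT}, with one more power of the weight for each derivative. The main new tool is Lemma \ref{lemid}, which symmetrizes the differentiated system exactly at every order. It also gives a spectral gap, much as the Bakry--\'Emery computation does for the porous medium equation \cite{CT}. For strong friction we add a cross term to the energy, as in \cite{LZ,Pan}, but we choose it so that no upper bound on $a$ or its derivatives is needed. For weak friction we let the top-order norm of the pressure grow, an idea taken from \cite{SS}.

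We write $f\approx g$ when $C^{-1}g\le f\le Cg$. Constants never depend on time or on the solution. The ball of radius $\tau$ about the origin is $B_\tau$. The tensor of all derivatives of order $n$ is $\nabla^nf$, and a colon denotes full contraction.

\section{Reformulation of the problem and main results}

\subsection{Ansatz}
Put
\[
\kappa=\gamma-1,\qquad \alpha=1/\kappa,\qquad q=d\kappa+2,\qquad \sigma(y)=\tfrac12(1-|y|^2).
\]
Fix a solution of
\begin{equation}\label{theta}
\ddot\theta+a\dot\theta=\theta^{1-q},\qquad \theta(0)>0,\quad \dot\theta(0)>0,
\end{equation}
where a dot denotes $d/dt$. With $A=\int_0^ta$ we have $\frac d{dt}(e^A\dot\theta)=e^A\theta^{1-q}$. Hence $\theta$ is global and $\dot\theta>0$. The pair
\begin{equation}\label{ref}
\bar\rho^{\,\kappa}=\kappa\,\theta^{2-q}\sigma(x/\theta),\qquad \bar u=\dot\theta x/\theta\qquad(|x|<\theta)
\end{equation}
solves \eqref{euler}. It is the corrected Barenblatt solution of \cite{Liu,LZ,Pan,Z3}. Its mass is normalized, which costs nothing because $(x,u,\rho^\kappa)\mapsto(cx,cu,c^2\rho^\kappa)$ is a symmetry.

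\subsection{Self-similar variables}
Set
\[
s=\log\frac{\theta(t)}{\theta(0)}\in[0,s_\infty),\qquad y=\frac x\theta,\qquad
\rho^\kappa=\kappa\,\theta^{2-q}P,\qquad u=\dot\theta\,(y+v),
\]
and $p=P-\sigma$. A prime denotes $d/ds$ or $\partial_s$, and $D_s=\partial_s+v\cdot\nabla$. Since $\partial_t+u\cdot\nabla_x=(\dot\theta/\theta)D_s$, system \eqref{euler} becomes
\begin{equation}\label{sys}
D_sP+\kappa P\dv v=0,\qquad D_sv+(1+m)v+m\nabla p=0
\end{equation}
in $\Omega(s)=\mathcal D(t)/\theta$. Here and below,
\[
h=\theta^{q-2}\dot\theta^2,\qquad m=\frac1h,\qquad r=\frac1{1+h},\qquad g=1-r,\qquad Z=\frac{a\theta}{\dot\theta}.
\]
Equation \eqref{theta} is equivalent to
\begin{equation}\label{heq}
h'=2+(q-2-2Z)h.
\end{equation}
Relaxation will be measured by the clock $\Lambda(s)=\int_0^sr$.

A state $(P,v)$ on a smooth bounded domain $\Omega$ is \emph{admissible} if $P,v\in C^\infty(\overline\Omega)$, $P>0$ in $\Omega$, $P=0$ on $\partial\Omega$, and
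\[
\int_\Omega P^\alpha=\int_{B_1}\sigma^\alpha,\qquad \|p\|_{C^2(\Omega)}\le\delta_0.
\]
We fix $\delta_0=\delta_0(d)$ so small that $P$ is uniformly concave, $\Omega$ is convex, $B_{3/4}\subset\Omega\subset B_{5/4}$, $P\le1$, $P\ge1/4$ on $B_{1/2}$, and $|\nabla P|\ge1/2$ on $\partial\Omega$. The state is \emph{centered} if $\int P^\alpha y=\int P^\alpha v=0$. Integrals without a domain are over $\Omega$. For a function $f$ and a vector field $w$, define
\[
|f|_n^2=\sum_{j=0}^n\int P^{\alpha+j-1}|\nabla^jf|^2,\qquad
\|w\|_n^2=\sum_{j=0}^n\int P^{\alpha+j}|\nabla^jw|^2 .
\]
Let $N_0$ be the least integer greater than $\alpha+d+3$.

\subsection{Main results}
Our hypothesis on the friction is
\begin{equation}\label{H}
\liminf_{t\to\infty}Z>\frac q2-2\qquad\text{or}\qquad\limsup_{t\to\infty}Z<\frac q2-1 .
\end{equation}
The two ranges overlap, so \eqref{H} holds whenever $Z$ has a limit in $[0,\infty]$.

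\begin{theorem}\label{thm1}
Let $d\ge1$, $\gamma>1$ and $N\ge N_0+1$, and assume \eqref{H}. There are $\ve_0,c,C>0$ such that for all admissible data with $\ve:=|p(0)|_N+\|v(0)\|_N\le\ve_0$, problem \eqref{euler} has a unique global smooth solution, and
\begin{equation}\label{main}
|p(s)|_{N-1}+\|v(s)\|_{N-1}\le C\ve e^{-c\Lambda(s)},\qquad \int_0^{s_\infty}\|v\|_{N-1}\,ds\le C\ve .
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $P$, extended by zero, converges uniformly as $t\to\infty$. If $\Lambda(s_\infty)=\infty$, the limit is $\sigma_+$. If $\Lambda(s_\infty)<\infty$, it differs from $\sigma_+$ for some arbitrarily small centered data.
\item[(ii)] If $\gamma<1+2/d$, then every smooth $a\ge0$ satisfies \eqref{H}, and $\ve_0,c,C$ depend only on $d,\gamma,N$ and $h(0)$.
\end{enumerate}
\end{theorem}

For the coefficients \eqref{power}, put $T=1+t$, $\mu_c=1-2/q$, and
\[
\ell=\begin{cases}\gamma+1,&d=1,\\ 2,&d\ge2.\end{cases}
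\]
When $\lambda=1$ and $\mu>\mu_c$, put also
\[
m_*=\tfrac q2(\mu-\mu_c),\qquad \Delta_*=(1+m_*)^2-4\ell m_*,\qquad
\omega_*=\tfrac12\operatorname{Re}\big(1+m_*-\sqrt{\Delta_*}\big),
\]
and let $\iota=1$ if $\Delta_*=0$ and $\iota=0$ otherwise.

\begin{theorem}\label{thm2}
Let $d\ge1$, $\gamma>1$ and $a=\mu(1+t)^{-\lambda}$ with $\lambda\in\R$, $\mu\ge0$. Then \eqref{H} holds, so Theorem \ref{thm1} applies. If $N\ge7N_0+12$, the data are centered and $\ve$ is small enough, then
\begin{equation}\label{rate}
\|p\|_{C^2}+\|v\|_{C^1}\le C\ve R(t),
\end{equation}
where $\theta$ and $R$ are as follows:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|c|c}
&\text{range}&\theta\approx&R\\ \hline
\mathrm I&-1\le\lambda<1,\ \mu>0&(1+\int_0^ta^{-1})^{1/q}&\theta^{-\ell}\\
\mathrm{II}&\lambda=1,\ \mu>\mu_c&T^{2/q}&\theta^{-\omega_*}\log^\iota(1+T)\\
\mathrm{III}&\lambda=1,\ \mu=\mu_c&T^{2/q}\log^{1/q}(1+T)&\log^{-\ell/q}(1+T)\\
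\mathrm{IV}&\lambda=1,\ \mu<\mu_c&T^{1-\mu}&1\\
\mathrm V&\lambda>1\text{ or }\mu=0&T&1\\
\mathrm{VI}&\lambda<-1,\ \mu>0&1&1
\end{array}
\]
In no case can $R$ be replaced by a function that is $o(R)$.
\end{theorem}

In the original variables, \eqref{rate} gives
\[
|\rho^\kappa-\bar\rho^{\,\kappa}|\le C\ve\theta^{-d\kappa}R\ \text{ on }\R^d,\qquad
|u-\dot\theta x/\theta|\le C\ve\dot\theta R\ \text{ in }\mathcal D(t),
\]
and $\big||x|-\theta\big|\le C\ve\theta R$ on $\partial\mathcal D(t)$. Centering is no restriction. The center of mass $x_c$ solves $\ddot x_c+a\dot x_c=0$, so $(\rho,u-\dot x_c)(t,x+x_c)$ is a centered solution with data of size $O(\ve)$.

\begin{theorem}\label{thm3}
Let $d\ge1$ and $\gamma>1+2/d$. There are a smooth $a\approx(1+t)^{-1}$, a solution $\theta$ of \eqref{theta} and $c_*>0$ with the following property. For every $N$ there are centered data, arbitrarily small in the norm of Theorem \ref{thm1}, for which $\mathcal D(t)=B_{\tilde\theta(t)}$ and $\sup_t|\tilde\theta/\theta-1|\ge c_*$.
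\end{theorem}

\begin{remark}
Let $d=1$. Smooth Lagrangian data in the sense of \cite{Pan} that are small in $C^{N+1}$ give admissible data with small $\ve$. So Theorem \ref{thm2} disproves \cite[Conjecture 2.4]{Pan}, with smallness measured in a norm of high order. For $0\le\lambda<1$ it gives the relative error $T^{-1-\lambda}$ with respect to \eqref{ref}. The exponents in \cite{LZ,Pan} are at best $(1+\lambda)/(\gamma+1)$. For $d=2,3$, the relative error of the density in \cite{Z3} is measured in Lagrangian coordinates and is only shown to stay small. Our $\ell$ is the first eigenvalue above the translation modes of the linearized porous medium operator; see \cite{Se}.
\end{remark}

\begin{remark}
Let $\theta_B$ be the radius predicted by Darcy's law, $a\dot\theta_B=\theta_B^{1-q}$. The Appendix shows that $\theta/\theta_B\to1$ in case I, while $\theta/\theta_B\to(\mu/(\mu-\mu_c))^{1/q}>1$ in case II. Thus for $\lambda=1$ inertia changes the radius at leading order, and the corrector $\theta-\theta_B$ is unbounded. The density asymptotics stated for $\lambda=1$ in the arXiv version of \cite{Pan} must be corrected by this factor.
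\end{remark}

\section{Proof of Theorem \ref{thm1}}

\subsection{Preliminaries}
In this subsection and the next, all states are admissible and the constants do not depend on $a$. Write $\|f\|_{(\beta)}^2=\int P^\beta|f|^2$.

\begin{lemma}\label{lemw}
For $f,\tilde f\in C^\infty(\overline\Omega)$ the following hold.
\begin{enumerate}
\item[(a)] If $\beta>-1$, then $\|f\|_{(\beta)}\le C(\|f\|_{(\beta+2)}+\|\nabla f\|_{(\beta+2)})$.
\item[(b)] If $\beta\ge0$ and $2k>\beta+d$, then $\|f\|_\infty\le C\sum_{i\le k}\|\nabla^if\|_{(\beta)}$.
\item[(c)] If $\beta\ge0$ and $i+j=k$, then
\[
\big\||\nabla^if||\nabla^j\tilde f|\big\|_{(\beta)}\le C\big(\|f\|_\infty\|\nabla^k\tilde f\|_{(\beta)}+\|\tilde f\|_\infty\|\nabla^kf\|_{(\beta)}+\|f\|_\infty\|\tilde f\|_\infty\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the Cauchy--Schwarz inequality to
\[
(\beta+1)\int P^\beta|\nabla P|^2f^2=-\int P^{\beta+1}(f^2\Delta P+2f\nabla f\cdot\nabla P)
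\]
and use $|\nabla P|^2+P^2\ge c$.

For $y\in\Omega$ and $0<\tau\le1$, let $B_{y,\tau}=(1-\tau)y+\tau B_{1/2}\subset\Omega$. By concavity, $P\ge\frac14\max\{\tau,P(y)\}$ on $B_{y,\tau}$. Expanding $f$ about the points of $B_{1/2}$ and averaging gives
\[
|f(y)|\le C\sum_{i<k}\fint_{B_{1/2}}|\nabla^if|+C\int_0^1\tau^{k-1}\fint_{B_{y,\tau}}|\nabla^kf|\,d\tau .
\]
The last average is at most $C\tau^{-(d+\beta)/2}\|\nabla^kf\|_{(\beta)}$, which proves (b).

Let $Mf(y)=\sup_\tau\fint_{B_{y,\tau}}|f|$. The function $P^{\beta/2}Mf$ is dominated by a constant times the Hardy--Littlewood maximal function of $P^{\beta/2}f\mathbf 1_\Omega$. So $M$ is bounded for $\|\cdot\|_{(\beta)}$. Expand $f$ about $y$, average over $B_{y,\tau}$, and use the equivalence of norms on polynomials of degree less than $k$. This gives
\begin{equation}\label{interp}
\tau^i|\nabla^if(y)|\le C\fint_{B_{y,\tau}}|f|+C\tau^kM(\nabla^kf)(y),\qquad 0\le i\le k .
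\end{equation}
Optimizing in $\tau$, we get $|\nabla^if|\le C\|f\|_\infty^{1-i/k}(\|f\|_\infty+M\nabla^kf)^{i/k}$. Multiply by the same bound for $\nabla^j\tilde f$ and use Young's inequality to obtain (c).
\end{proof}

Since $P\le1$, part (b) gives
\begin{equation}\label{emb}
\begin{aligned}
\|f\|_{C^j}&\le C|f|_n&&\text{if }n>\alpha+d+2j-1,\\
\|w\|_{C^j}&\le C\|w\|_n&&\text{if }n>\alpha+d+2j .
\end{aligned}
\end{equation}
In particular,
\[
\sP:=\|p\|_{C^2}\le C|p|_{N_0},\qquad \sv:=\|v\|_{C^1}\le C\|v\|_{N_0-1}.
\]
The function $p$ vanishes somewhere in $\overline\Omega$. Indeed, if $p>0$ on $\overline\Omega$, then $\Omega\supset B_1$ and the mass is too large. If $p<0$, then $\Omega\subset B_1$ and the mass is too small. Also $\int P^{\alpha-1}\le C$ by (a). Therefore
\begin{equation}\label{poin}
\|p\|_\infty\le C\|\nabla p\|_\infty,\qquad |p|_n\approx\|\nabla p\|_{n-1}\quad(n\ge N_0).
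\end{equation}

\subsection{Weighted identities}
Let $Kw=-w\cdot\nabla P-\kappa P\dv w$, so that $p'=Kv$. Define the symmetric nonnegative forms $\cA_n(f,\tilde f)=\int P^{\alpha+n-1}\nabla^nf:\nabla^n\tilde f$ and
\begin{align*}
\cQ_n(w,\tilde w)={}&\frac1{\alpha+n}\int P^{\alpha+n}\Big(\nabla^nw:\nabla^n\tilde w+\kappa n\,\nabla^{n-1}\dv w:\nabla^{n-1}\dv\tilde w\Big)\\
&+\int P^{\alpha+n-1}\Big(n\,\nabla^{n-1}w:\nabla^{n-1}\tilde w+\kappa\tbinom n2\nabla^{n-2}\dv w:\nabla^{n-2}\dv\tilde w\Big).
\end{align*}
Terms with a zero coefficient are omitted. Note that $\sum_{j\le n}\cQ_j(w,w)\approx\|w\|_n^2$.

For $I=(i_1,\dots,i_n)$, let $I^j$ be $I$ with $i_j$ deleted, and let $I^{jk}$ be $I$ with $i_j$ and $i_k$ deleted. Define the tensor $\sT_nw$ by
\begin{align*}
(\sT_nw)_I={}&-\nabla P\cdot\partial_Iw-\kappa P\,\partial_I\dv w-\kappa\sum_j\partial_{i_j}P\,\partial_{I^j}\dv w\\
&+\sum_j\partial_{I^j}w_{i_j}+\kappa\sum_{j<k}\delta_{i_ji_k}\partial_{I^{jk}}\dv w .
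\end{align*}

\begin{lemma}\label{lemid}
For all $n\ge0$ and all smooth $f$ and $w$,
\begin{equation}\label{id}
\int P^{\alpha+n-1}\nabla^nf:\sT_nw=\cQ_n(\nabla f,w).
\end{equation}
Moreover $\|\sT_nw\|_{(\alpha+n-1)}\le C\|w\|_{n+1}$, and
\begin{equation}\label{leib}
\nabla^nKw=\sT_nw-w\cdot\nabla\nabla^np+\sR_nw,
\end{equation}
where $\sR_0w=w\cdot\nabla p$ and $|\sR_nw|\le C\sum_{i=2}^n|\nabla^ip||\nabla^{n+1-i}w|$ for $n\ge1$.
\end{lemma}

\begin{proof}
In the first and third terms of $\sT_nw$, write $P^{\alpha+n-1}\nabla P=\nabla P^{\alpha+n}/(\alpha+n)$ and integrate by parts. There is no boundary term. The first three terms contribute
\begin{align*}
&\frac1{\alpha+n}\int P^{\alpha+n}\big(\nabla^nw:\nabla^n\nabla f+\kappa n\,\nabla^{n-1}\dv w:\nabla^{n-1}\Delta f\big)\\
&\qquad+\Big(\frac{1+\kappa n}{\alpha+n}-\kappa\Big)\int P^{\alpha+n}\nabla^n\dv w:\nabla^nf .
\end{align*}
The last coefficient is zero because $\alpha\kappa=1$. The remaining two terms of $\sT_nw$ give the second line of $\cQ_n$. This proves \eqref{id}.

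The bound on $\sT_nw$ follows from Lemma \ref{lemw}(a). Formula \eqref{leib} is the Leibniz rule, in which we substitute $\nabla^2P=-\mathrm{Id}+\nabla^2p$ whenever two or more derivatives fall on $P$.
\end{proof}

For a solution of \eqref{sys}, put $X_n=|p|_n^2$ and
\[
W_n=\sum_{j\le n}\cQ_j(v,v),\qquad Y_n=\sum_{j\le n}\cQ_j(v,\nabla p),\qquad \Gamma_n=\sum_{j\le n}\cQ_j(\nabla p,\nabla p).
\]
By Lemma \ref{lemid} and \eqref{poin},
\begin{equation}\label{Y}
|Y_{n-1}|\le C(X_{n-1}W_n)^{1/2},\qquad \Gamma_{n-1}\approx X_n\qquad(n\ge N_0).
\end{equation}

\begin{lemma}\label{lemen}
Let $m$ be any positive smooth function. Admissible solutions of \eqref{sys} satisfy
\begin{align}
\tfrac12X_n'&=Y_n+O\big(\sv X_n+\sP\|v\|_{n-1}X_n^{1/2}\big)&&(n\ge N_0),\label{e1}\\
\tfrac12W_n'&=-(1+m)W_n-mY_n+O(\sv W_n)&&(n\ge N_0-1),\label{e2}\\
Y_{n-1}'&=-(1+m)Y_{n-1}-m\Gamma_{n-1}+O(W_n)&&(n\ge N_0,\ X_n\le1),\label{e3}
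\end{align}
with constants that depend only on $d,\gamma,n$.
\end{lemma}

\begin{proof}
We use the transport formula
\[
\frac d{ds}\int P^\beta f=\int P^\beta\big(D_sf+(1-\kappa\beta)f\dv v\big)\qquad(\beta>-1)
\]
and the bound $|[D_s,\nabla^k]f|\le C\sum_{i=1}^k|\nabla^iv||\nabla^{k+1-i}f|$. Lemma \ref{lemw}(c), applied to the pairs $(\nabla^2p,\nabla v)$ and $(\nabla v,\nabla v)$, gives
\begin{align}
\sum_{i=2}^k\big\||\nabla^ip||\nabla^{k+1-i}v|\big\|_{(\alpha+k-1)}&\le C(\sv|p|_k+\sP\|v\|_{k-1}+\sv\sP),\label{pv}\\
\|[D_s,\nabla^k]v\|_{(\alpha+k)}&\le C\sv(\|v\|_k+\sv).\label{vv}
\end{align}
By \eqref{leib}, $D_s\nabla^kp=\sT_kv+\sR_kv$. So \eqref{e1} follows from \eqref{id}, \eqref{pv} and $\|\sR_0v\|_{(\alpha-1)}\le C\sv\sP$.

Each $\cQ_j$ is a sum of integrals of $P^{\alpha+k}$ times a constant bilinear form in $\nabla^kw$ and $\nabla^k\tilde w$, with $k\le j$. So \eqref{e2} follows from the velocity equation and \eqref{vv}.

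In \eqref{e3}, the velocity equation produces the two main terms. The terms coming from the weights and from $[D_s,\nabla^k]v$ are $O(\sv\|v\|_{n-1}|p|_n)=O(W_n)$. It remains to treat
\[
D_s\nabla^{k+1}p=\nabla^{k+1}\pi+[D_s,\nabla^{k+1}]p,\qquad \pi:=D_sp=y\cdot v-\kappa P\dv v,
\]
for $k\le n-1$. The commutator is covered by \eqref{pv}, except for the term $|\nabla^{k+1}v||\nabla p|$. By Lemma \ref{lemw}(a), that term contributes at most
\[
C\|\nabla^kv\|_{(\alpha+k-1)}\|\nabla^{k+1}v\|_{(\alpha+k+1)}\le CW_n .
\]
Finally, \eqref{id} gives $\cQ_j(v,\nabla\pi)=\int P^{\alpha+j-1}\nabla^j\pi:\sT_jv$. For $j\le n-1$, both factors have $\|\cdot\|_{(\alpha+j-1)}$ norm at most $C\|v\|_n$, by Lemma \ref{lemw}(a) and \eqref{pv}.
\end{proof}

Let $E_n=hW_n+X_n$ and $G=2+2h-h'$. By \eqref{e1} and \eqref{e2},
\begin{equation}\label{E}
E_n'=-GW_n+O\big(\sv E_n+\sP\|v\|_{n-1}X_n^{1/2}\big)\qquad(n\ge N_0).
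\end{equation}
On an interval where $h$, $1/h$ and $h'$ are bounded, this implies
\begin{equation}\label{Eloc}
E_n'\le C(1+\sv)E_n .
\end{equation}

\subsection{Local existence and uniqueness}
We use the following consequence of \cite[Theorems 2 and 4]{IT}, valid for all $d$ and $\gamma$. If $a=0$, smooth physical vacuum data on a bounded domain generate a local smooth solution. This solution continues as long as $\|\rho^\kappa\|_{C^2}+\|u\|_{C^1}$ stays bounded, $|\nabla\rho^\kappa|$ stays bounded below on the boundary, and the boundary does not touch itself.

\begin{proposition}\label{local}
An admissible state with $\sP\le\delta_0/2$ at a time $s_0<s_\infty$ generates a unique local smooth solution of \eqref{sys}. The solution continues in $[s_0,s_\infty)$ as long as $\sP\le\delta_0/2$ and $\sv$ stays bounded.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $s_j=s_0+j/k$. On $[s_j,s_{j+1})$, let $h_k$ solve $h_k'=2+(q-2)h_k$ with $h_k(s_j)=h(s_j)$. Then $h_k\to h$ locally uniformly, and the jumps of $h_k$ are $O(1/k)$. By \eqref{heq}, system \eqref{sys} with $m=1/h_k$ is, on each subinterval, a rescaling of the undamped Euler system. We solve it successively on these subintervals by the quoted result.

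While $\sP\le\delta_0$, estimate \eqref{Eloc} holds on each subinterval, and each jump multiplies $E_n$ by at most $1+C/k$. Fix $n_1\ge N_0$ with $\|v\|_{C^3}\le C\|v\|_{n_1}$. We have $|D_s\nabla^ip|\le C\|v\|_{C^3}$ for $i\le2$. Hence $E_{n_1}$ stays bounded and $\sP<\delta_0$ on an interval $[s_0,s_0+\tau]$, where $\tau$ depends only on $E_{n_1}(s_0)$ and on local bounds for $h$, $1/h$ and $h'$. The approximate solutions therefore exist on this interval. By \eqref{Eloc} and \eqref{emb}, all their $C^j$ norms are bounded uniformly in $k$.

Their flow maps are uniformly bi-Lipschitz. The flow maps, and the pullbacks of $P$ and $v$ by them, are bounded in every $C^j(\overline{\Omega(s_0)})$ and are uniformly Lipschitz in $s$ with values in these spaces. A subsequence converges to a smooth solution. The continuation statement follows from \eqref{Eloc} with $n=n_1$ and the lower bound on $\tau$.

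\emph{Uniqueness.} Let $(\tilde P,\tilde v)$ be a second smooth solution with the same data. Extend it smoothly, with $\tilde P<0$ outside the closure of its gas region. Put $f=\tilde P-P$ and $w=\tilde v-v$ on $\Omega(s)$. The extension solves \eqref{sys} up to smooth errors that vanish on $\{\tilde P\ge0\}$. These errors are $O(\tilde P_-^2)$, and hence $O(f^2)$ on $\Omega(s)$. Therefore
\[
D_sf=Kw+O(|f|+\zeta^2),\qquad D_sw=-m\nabla f+O(|w|+\zeta^2),
\]
where $\zeta=\|(f,w)\|_{C^1}$. By \eqref{id} with $n=0$, the quantity $e=\cA_0(f,f)+h\cQ_0(w,w)$ satisfies $e'\le Ce+Ce^{1/2}\zeta^2$. By \eqref{interp},
\[
\zeta\le C_k\big(\tau^{-1-(d+\alpha)/2}e^{1/2}+\tau^{k-1}\big)\qquad\text{for all }k\ge1,\ 0<\tau\le1 .
\]
Taking $k$ large gives $\zeta\le Ce^{1/4}$. So $e'\le Ce$ and $e=0$. The two solutions agree on $\Omega(s)$, and since they have the same mass, they coincide.
\end{proof}

\subsection{Nonlinear weighted energy estimates}
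By \eqref{H}, there are $\delta\in(0,1]$ and $s_0<s_\infty$ such that one of the following holds on $[s_0,s_\infty)$:
\[
\text{(A)}\quad Z\ge\tfrac q2-2+\delta,\qquad\qquad\text{(B)}\quad Z\le\tfrac q2-1-\delta .
\]
For small $\ve$, Proposition \ref{local} and \eqref{Eloc} give a solution on $[0,s_0]$ with $E_N\le C\ve^2$.

Write $X=X_N$, $W=W_N$, $X_-=X_{N-1}$ and $V=W_{N-1}^{1/2}$. For $s\ge s_0$ we assume a priori that
\begin{equation}\label{boot}
X_-^{1/2}+V+\int_{s_0}^sV\le\ve_1,\qquad\text{and in case (A) also }X\le1 .
\end{equation}
Here $\ve_1$ is a small fixed constant, chosen in particular so that $\sP\le\delta_0/2$. Note that $\sv\le CV$ and $\sP\le CX_-^{1/2}$.

\medskip\noindent\textbf{Case (A).}
By \eqref{heq}, $G=(2Z+4-q)h\ge2\delta h$. By \eqref{E},
\begin{equation}\label{A1}
E_N'\le-GW+CVE_N .
\end{equation}
Write $Y=Y_{N-1}$ and $\Gamma=\Gamma_{N-1}$. By \eqref{Y}, we can fix $\nu\in(0,1)$ with $3\nu X_-\le\Gamma/2$. Define
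\[
\mathcal V=gY-\tfrac12X_-+\nu gX_- .
\]
Since $g\le h^{1/2}$, \eqref{Y} gives $|\mathcal V|\le CE_N$. We have
\[
g(1+m)=1,\qquad gm=r,\qquad g'=r^2h'=2r-r^2G .
\]
Hence \eqref{e1} and \eqref{e3} give
\[
\mathcal V'=-r\Gamma+2\nu rX_--\nu r^2GX_--\big(2(1-\nu)g+r^2G\big)Y+O(gW+VX).
\]
There is no upper bound on $G$, but the third term has a good sign. Using \eqref{Y} and $g^2/r\le h$, we get
\[
2g|Y|\le\nu rX_-+ChW,\qquad r^2G|Y|\le\nu r^2GX_-+CGW .
\]
Since $g\le h\le G/(2\delta)$, it follows that
\begin{equation}\label{A2}
\mathcal V'\le-\tfrac12r\Gamma+CGW+CVX .
\end{equation}
Let $\mathcal L=E_N+c_1\mathcal V$ with $c_1>0$ small. Then $\mathcal L\approx E_N$. By \eqref{A1} and \eqref{A2}, there is $c\in(0,\frac12]$ such that
\[
\mathcal L'\le-\tfrac12GW-\tfrac12c_1r\Gamma+CV\mathcal L\le(-2cr+CV)\mathcal L .
\]
With \eqref{boot}, this gives $X\le C\ve^2e^{-2c\Lambda}$.

We turn to the velocity. By \eqref{e2}, almost everywhere,
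\begin{equation}\label{vel}
(W_n^{1/2})'\le-(1+m-C\sv)W_n^{1/2}+Cm|p|_{n+1}\qquad(n\ge N_0-1).
\end{equation}
For $n=N-1$ and small $\ve_1$ this becomes
\begin{equation}\label{A3}
V'\le-(\tfrac12+m)V+C\ve me^{-c\Lambda}.
\end{equation}
Since $cr\le\frac12$, we get $(e^{c\Lambda}V)'\le m(C\ve-e^{c\Lambda}V)$. Therefore $V\le C\ve e^{-c\Lambda}$. Now multiply \eqref{A3} by $g$, and use $g(\frac12+m)\ge\frac12$ and $g'\le2r$:
\[
(gV)'+\tfrac12V\le2rV+C\ve re^{-c\Lambda}\le C\ve re^{-c\Lambda}.
\]
Because $\int re^{-c\Lambda}\,ds\le1/c$, we conclude that $\int V\,ds\le C\ve$.

\medskip\noindent\textbf{Case (B).}
Now \eqref{heq} gives $m'\le-2\delta m$. So $m^{1/2}$ is integrable and $\Lambda(s_\infty)<\infty$. By \eqref{e1} and \eqref{e2}, the energy $\tilde E=W+mX$ satisfies
\[
\tilde E'\le-2W+m'X+CV\tilde E+CmVX^{1/2}\le(-2\delta+CV+Cm^{1/2})\tilde E .
\]
Hence $W\le C\ve^2e^{-2\delta s}$, and $V+\int V\,ds\le C\ve$. By \eqref{e1} and \eqref{Y},
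\[
X_-'\le CW^{1/2}X_-^{1/2}+CVX_-,
\]
so $X_-\le C\ve^2$.

\medskip
In both cases \eqref{boot} is strictly improved when $\ve$ is small. Proposition \ref{local} then gives a solution on $[0,s_\infty)$, that is, for all $t\ge0$, and it satisfies \eqref{main}.

If $\gamma<1+2/d$, then $q<4$, and (A) holds for every $a\ge0$ with $s_0=0$ and $\delta=2-q/2$. The argument in case (A) used only $\delta$ and $h(s_0)$. This proves (ii).

\subsection{The limit profile}
Since $|P'|\le C\sv$ and $\sv$ is integrable, the extension of $P$ by zero converges uniformly. If $\Lambda(s_\infty)=\infty$, the limit is $\sigma_+$ by \eqref{main}.

For the converse we use the centered affine solutions
\begin{equation}\label{aff}
P=\Big(\prod_j\chi_j\Big)^{-\kappa}\sigma\Big(\frac{y_1}{\chi_1},\dots,\frac{y_d}{\chi_d}\Big),\qquad v_i=\frac{\chi_i'}{\chi_i}\,y_i,
\end{equation}
where
\begin{equation}\label{chi}
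\chi_i''+(1+m)\chi_i'+m\Big(\chi_i-\chi_i^{-1}\prod_j\chi_j^{-\kappa}\Big)=0 .
\end{equation}
Suppose $\Lambda(s_\infty)<\infty$. Take all $\chi_i$ equal to $\chi$, with $\chi(s_1)=1+\eta$ and $\chi'(s_1)=0$. While $|\chi-1|\le2\eta$, we have $|\chi'|\le C\eta\Psi$, where $\Psi'+(1+m)\Psi=m$ and $\Psi(s_1)=0$. Here $0\le\Psi\le1$, and $g'\le qr$ by \eqref{heq}. Thus $(g\Psi)'+\Psi\le(1+q)r$, and
\[
\int_{s_1}^{s_\infty}\Psi\le(1+q)\big(\Lambda(s_\infty)-\Lambda(s_1)\big).
\]
Fix $s_1$ close to $s_\infty$. Then $|\chi-1-\eta|\le\eta/2$ on $[s_1,s_\infty)$ for all small $\eta>0$, so the limit profile is not $\sigma_+$. Solving \eqref{chi} backwards to $s=0$ gives data of size $O(\eta)$. This proves (i) and completes the proof of Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}

Lemma \ref{ode} shows that $Z$ has a limit in $[0,\infty]$, so \eqref{H} holds. It also gives the stated behavior of $\theta$. In cases IV and V alternative (B) holds, and in case VI we have $s_\infty<\infty$. So in these three cases $\Lambda(s_\infty)<\infty$, and all claims follow from Theorem \ref{thm1}.

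In cases I--III we have $s_\infty=\infty$. By Lemma \ref{ode}, $r$ has a limit, and
\begin{equation}\label{rcond}
r'=o(r),\qquad \int_0^\infty\big(|r'|+(r')^2/g\big)\,ds<\infty .
\end{equation}
We work on $[s_1,\infty)$, with $s_1$ large and independent of the data. On $[0,s_1]$, estimate \eqref{rate} follows from \eqref{main}. Put
\[
n=N_0,\qquad k=n+2,\qquad \cM_j=\|p\|_{C^j}+r^{-1}\|v\|_{C^j}.
\]

\medskip\noindent\textbf{Step one: the spectral gap.}
Define
\[
\langle f,\tilde f\rangle=\sum_{j=2}^n\cA_j(f,\tilde f),\qquad
\sM(f,\tilde f)=\sum_{j=2}^n\cQ_j(\nabla f,\nabla\tilde f)-\ell\langle f,\tilde f\rangle,
\]
and write $[f]=\langle f,f\rangle^{1/2}$. The second line of $\cQ_j$ shows that $\cQ_j(\nabla f,\nabla f)\ge j\cA_j(f,f)$. When $d=1$, the factor $j$ improves to $j+\kappa\binom j2$. Hence $\sM(f,f)\ge0$.

The solution stays centered, so $\int P^\alpha\nabla p=\int P^\alpha(\nabla P+y)=0$. Together with \eqref{poin} and Lemma \ref{lemw}(b), this gives $\|p\|_{C^1}\le C\|\nabla^2p\|_\infty\le C[p]$. Therefore
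\begin{equation}\label{poin2}
|p|_n\le C[p].
\end{equation}

Let $L=K\nabla$. Differentiating $p'=Kv$, we obtain
\begin{equation}\label{wave}
p''+(1+m)p'+mLp=F:=-K(v\cdot\nabla v)-v\cdot\nabla p'-\kappa p'\dv v .
\end{equation}
By \eqref{main} and \eqref{emb}, $\|p\|_{C^{3k}}\le1$. We have the following estimates:
\begin{equation}\label{errs}
\begin{gathered}
\|p'\|_{C^{n+1}}\le Cr\cM_k,\qquad \|F\|_{C^n}\le Cr^2\cM_k^2,\\
\langle(L-\ell)f,\tilde f\rangle=\sM(f,\tilde f)+O\big(\cM_k\|f\|_{C^{n+1}}\|\tilde f\|_{C^n}\big),\\
\tfrac d{ds}\langle f,f\rangle=2\langle f',f\rangle+O\big(r\cM_k\|f\|_{C^n}^2\big),\\
\tfrac d{ds}\sM(f,f)=2\sM(f',f)+O\big(r\cM_k\|f\|_{C^{n+1}}^2\big).
\end{gathered}
\end{equation}
The second line is Lemma \ref{lemid}. The last two hold because every exponent of $P$ in these forms exceeds $1$ and $|P'|\le Cr\cM_k$.

\medskip\noindent\textbf{Step two: reduction to an estimate for $[p]$.}
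Let $\psi>0$ satisfy $-\psi'\le\frac12(1+m)\psi$, and let $n-1\le j\le N-2$. By \eqref{vel}, \eqref{rcond} and $m/r=1+m$, the function $\Phi=W_j^{1/2}/(r\psi)$ satisfies
\[
\Phi'\le(1+m)\big(-\tfrac14\Phi+C|p|_{j+1}/\psi\big).
\]
Consequently
\begin{equation}\label{vpsi}
\frac{\|v(s)\|_j}{r\psi}\le C\ve+C\sup_{[s_1,s]}\frac{|p|_{j+1}}\psi .
\end{equation}
Take $\psi=e^{-c\Lambda}$ and $j=N-2>\alpha+d+6k$. Then \eqref{main} and \eqref{emb} give $\cM_{3k}\le C\ve e^{-c\Lambda}$.

In Steps three and four we choose $\phi\approx R$ with $-\phi'\le\frac12(1+m)\phi$. Put $S(s)=\sup_{[s_1,s]}\cM_0/\phi$. The interpolation inequality \eqref{interp} gives
\begin{equation}\label{cubic}
\cM_k^3\le C\cM_0^2\cM_{3k}\le C\ve e^{-c\Lambda}\phi^2S^2 .
\end{equation}
It suffices to prove
\begin{equation}\label{goal}
[p]\le C(\ve+\ve^{1/2}S)\phi .
\end{equation}
Indeed, \eqref{poin2} and \eqref{vpsi} with $\psi=\phi$ and $j=n-1$ then give the same bound for $\sP+r^{-1}\sv$. Hence $S\le C\ve$ for small $\ve$, and \eqref{rate} follows.

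\medskip\noindent\textbf{Step three: cases I and III, and case II with $\Delta_*>0$.}
Here $J=(1-4\ell rg)^{1/2}$ has a positive limit. Let $\omega$ be the smaller root of $\omega^2-(1+m)\omega+\ell m=0$, and put $b=1+m-2\omega$. Then
\[
\omega=\frac{2\ell r}{1+J},\qquad \frac1b=\frac gJ,\qquad \frac mb=\frac rJ,\qquad \frac m{b^2}=\frac{rg}{J^2}.
\]
All four are smooth functions of $r$ near its limit. Let $\phi=\exp(-\int_{s_1}^s\omega)$. We have $\omega=\ell+O(h)$ in case I, $\omega=\omega_*+O(|m-m_*|)$ in case II, and $\omega=\ell m+O(m^2)$ in case III. So Lemma \ref{ode} gives $\phi\approx R$.

By \eqref{wave}, the function $U=p/\phi$ solves
\begin{equation}\label{U}
U''+bU'+m(L-\ell)U=\omega'U+F/\phi .
\end{equation}
Put $z=U'/b$. Then
\[
z'=-bz-\frac mb(L-\ell)U+\tilde F,\qquad (U+z)'=-\frac mb(L-\ell)U+\tilde F,
\]
where $\tilde F=(1/b)'bz+(\omega'/b)U+F/(b\phi)$. Define
\[
\cH=[z]^2+[U+z]^2+\frac{2m}{b^2}\sM(U,U).
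\]
We differentiate using \eqref{errs}, the bound $m/b\le Cr$, and $\|U\|_{C^{n+1}}+\|z\|_{C^n}\le C\cM_k/\phi$. The terms containing $\sM(U,z)$ cancel, and we obtain
\[
\tfrac12\cH'=-b[z]^2-\Big(\frac mb-\Big(\frac m{b^2}\Big)'\Big)\sM(U,U)+\langle\tilde F,U+2z\rangle+O(r\phi^{-2}\cM_k^3).
\]
The second term is nonpositive because $r'=o(r)$. Since $b\le C/g$,
\[
\langle\tilde F,U+2z\rangle\le b[z]^2+C\big(|r'|+(r')^2/g\big)\cH+Cr\phi^{-2}\cM_k^3 .
\]
Gronwall's inequality, \eqref{rcond} and \eqref{cubic} give $\cH\le C\ve^2+C\ve S^2$. As $[U]^2\le2\cH$, this proves \eqref{goal}.

\medskip\noindent\textbf{Step four: case II with $\Delta_*\le0$.}
Now $\omega_*=(1+m_*)/2$. Let $\varrho=-\Delta_*/4\ge0$ and $U=e^{\omega_*s}p$. By Lemma \ref{ode}, $|m-m_*|+|m'|\le Ce^{-c_2s}$ for some $c_2>0$. Equation \eqref{wave} becomes
\begin{equation}\label{U2}
U''+m(L-\ell)U+\varrho U=(m_*-m)\big(U'+(\ell-\omega_*)U\big)+e^{\omega_*s}F .
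\end{equation}
By \eqref{errs}, the energy $\cH=[U']^2+m\sM(U,U)+(\varrho+e^{-c_2s})[U]^2$ satisfies
\[
\cH'\le Ce^{-c_2s/2}\cH+Ce^{2\omega_*s}\cM_k^3 .
\]
Take $\phi=(1+s)^\iota e^{-\omega_*s}$. The condition on $\phi'$ in Step two requires a small adjustment here: we only have $-\phi'/\phi\le\frac12(1+m)+O(e^{-c_2s})$. For large $s_1$ the extra term is absorbed in the inequality for $\Phi$, so \eqref{vpsi} still holds.

Since $\Lambda\approx s$, \eqref{cubic} shows that the integral of $e^{2\omega_*s}\cM_k^3$ is at most $C\ve S^2$. Hence $\cH\le C\ve^2+C\ve S^2$. If $\varrho>0$, this gives \eqref{goal}. If $\varrho=0$, we integrate
\[
([U]^2)'\le2[U]\cH^{1/2}+Ce^{2\omega_*s}\cM_k^3
\]
and obtain $[U]\le C(1+s)(\ve+\ve^{1/2}S)$, which is again \eqref{goal}.

\medskip\noindent\textbf{Step five: optimality.}
Linearize \eqref{chi} at $\chi_i=1$, in the direction $(1,-1,0,\dots,0)$ if $d\ge2$ and in the only direction if $d=1$. The amplitude satisfies
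\begin{equation}\label{lin}
\xi''+(1+m)\xi'+\ell m\xi=0 .
\end{equation}
For the solutions \eqref{aff}, the first variations of $\partial_1^2p$ and $\partial_1v_1$ are $\ell\xi$ and $\xi'$. Suppose \eqref{rate} held with some $\tilde R$ in place of $R$. Letting the amplitude tend to zero at each fixed $s$, we would get $|\xi|+|\xi'|\le C_\xi\tilde R$ for every solution of \eqref{lin}. So it suffices to find one solution with $|\xi|+|\xi'|\ge cR$ for large $s$.

In the setting of Step three, $U=\xi/\phi$ solves $U''+bU'=\omega'U$. Take $U(s_2)=1$ and $U'(s_2)=0$. Then
\[
\int_{s_2}^s|U'|\le(\inf b)^{-1}\sup_{[s_2,s]}|U|\int_{s_2}^\infty|\omega'| .
\]
For large $s_2$ this gives $U\ge1/2$ on $[s_2,\infty)$.

In the setting of Step four, $U=e^{\omega_*s}\xi$ solves $U''+\varrho U=O(e^{-c_2s})(|U|+|U'|)$. If $\varrho>0$, then $(U')^2+\varrho U^2$ has a positive limit for every nonzero solution. If $\varrho=0$, the solution with $U(s_2)=0$ and $U'(s_2)=1$ has $U'\ge1/2$ on $[s_2,\infty)$ when $s_2$ is large. This completes the proof.\qed

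\section{Proof of Theorem \ref{thm3}}

Here $q>4$. The idea is to let the gas expand freely from rest, stop it by friction, and repeat. If all $\chi_i$ equal $\chi$, then $\tilde\theta=\chi\theta$ solves the differential equation in \eqref{theta}, and \eqref{chi} reads
\begin{equation}\label{iso}
\chi''+(1+m)\chi'+m(\chi-\chi^{1-q})=0 .
\end{equation}
Its linearization at $\chi=1$ is
\begin{equation}\label{isolin}
\xi''+(1+m)\xi'+qm\xi=0 .
\end{equation}

Let $\ddot\vartheta=\vartheta^{1-q}$ with $\vartheta(0)=1$ and $\dot\vartheta(0)=0$. For $0<t_1\le t<t_2$, put $s=\log(\vartheta(t)/\vartheta(t_1))$ and $h_0=\vartheta^{q-2}\dot\vartheta^2$. Extend $h_0$ periodically in $s$. Within a period $h_0'=2+(q-2)h_0$, and the jumps go down. So $h_0'\le2+(q-2)h_0$ in the sense of distributions.

Consider \eqref{isolin} with $m=1/h_0$. Over one period, $\Xi=\vartheta\xi$ solves $\ddot\Xi=(1-q)\vartheta^{-q}\Xi$. The data $(\xi,\xi')=(\xi_0,\xi_1)$ at $t_1$ correspond to
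\[
(\Xi,\dot\Xi)=\big(\vartheta\xi_0,\ \dot\vartheta\,(\xi_0+\xi_1)\big)\longrightarrow(\xi_0,0)\qquad\text{as }t_1\to0 .
\]
By scaling invariance, the solution with data $(1,0)$ at $t=0$ is $\vartheta-\frac q2t\dot\vartheta$. Hence, as $t_1\to0$, the monodromy matrix of \eqref{isolin} tends to a matrix whose second column is zero and whose first diagonal entry is
\[
1-\frac q2\,\frac{t_2\dot\vartheta(t_2)}{\vartheta(t_2)} .
\]
As $t_2\to\infty$, $\dot\vartheta$ has a positive limit, so this entry tends to $1-q/2<-1$. Choosing $t_2$ large and then $t_1$ small, we obtain a Floquet multiplier of modulus greater than $1$.

Let $h$ be $1-\eta$ times a mollification of $h_0$ at scale $\eta$. This function is smooth, positive and periodic, and $h'<2+(q-2)h$. As $\eta\to0$, $1/h\to1/h_0$ in $L^1_{\rm loc}$, so the multiplier persists for small $\eta$. Define $Z>0$ by \eqref{heq}, and set
\[
\dot\theta=h(\log\theta)^{1/2}\,\theta^{1-q/2},\qquad \theta(0)=1,\qquad a=Z\dot\theta/\theta .
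\]
Then \eqref{theta} holds. Since $h$ and $Z$ are periodic and positive, $\theta^{q/2}\approx1+t$ and $a\approx(1+t)^{-1}$.

The period map of \eqref{iso} has the fixed point $(1,0)$, and its derivative there has an eigenvalue outside the unit circle. By Lyapunov's instability theorem, there are orbits starting arbitrarily close to $(1,0)$ that leave a fixed neighborhood of it. If such an orbit had $\sup|\chi-1|\le c_*$, then \eqref{iso} would give $|\chi'|\le|\chi'(0)|+Cc_*$. This is impossible for small $c_*$. The corresponding solutions \eqref{aff} prove the theorem.\qed

\appendix
\section{Estimates for $\theta$}

\begin{lemma}\label{ode}
Let $a=\mu T^{-\lambda}$ with $T=1+t$. Then $\theta$ has the size stated in Theorem \ref{thm2}, and the following hold.
\begin{enumerate}
\item[(a)] In cases {\rm I} and {\rm VI}, $Z\to\infty$. In case {\rm I}, moreover, $h\to0$, $h'\to0$, and $h+|h'|+(h')^2/h$ is integrable in $s$.
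\item[(b)] In case {\rm II}, $Z\to\mu q/2$ and $|m-m_*|+|m'|\le Ce^{-c_2s}$ for some $c_2>0$.
\item[(c)] In case {\rm III}, $Z\to\mu q/2$, $m\approx(1+s)^{-1}$, $|m'|\le Cm^2$, and $\exp\int_0^sm\approx\log^{1/q}(1+T)$.
\item[(d)] In cases {\rm IV} and {\rm V}, $Z$ has a limit less than $q/2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $aT\to\infty$. By comparison with multiples of $T^\beta$,
\begin{equation}\label{comp}
\dot f+af=O(aT^\beta)\quad\text{implies}\quad f=O(T^\beta).
\end{equation}
Let $H=\dot\theta/\theta$ and $w=a\theta^{q-1}\dot\theta=hZ$. Then
\[
\dot w=a(1-w)+\big((q-1)H-\lambda/T\big)w .
\]
For large $t$ we have $\dot w\ge a(1-2w)$, so $w\ge c>0$. Since $\frac d{dt}\theta^q=qw/a$, we get $\theta^q\ge cT^{(1+\lambda)_+}$. Applying \eqref{comp} to \eqref{theta} now gives $H\le CT^{\lambda-(1+\lambda)_+}\le C/T$. Hence $Z=a/H\ge cT^{1-\lambda}$.

The equation for $w$ then shows that $w$ is bounded, and \eqref{comp} gives $w=1+O(T^{\lambda-1})$. Thus $\theta^q\approx1+\int_0^ta^{-1}$, and $\theta/\theta_B\to1$ in case I. Moreover
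\[
h=w/Z=O(T^{\lambda-1}),\qquad h'=2(1-w)+(q-2)h=O(T^{\lambda-1}).
\]
In case I we also have $h=w^2\theta^{-q}a^{-2}\ge cT^{\lambda-1}/\log(1+T)$. The integrability follows because $ds=H\,dt\le C\,dt/T$.

(b) Put $\beta=2/q$, $\tau=\log T$ and $\theta=T^\beta\varphi(\tau)$. Then
\begin{equation}\label{phi}
\varphi_{\tau\tau}+(\beta+\mu-\mu_c)\varphi_\tau+\beta(\mu-\mu_c)\varphi=\varphi^{1-q}.
\end{equation}
With $j=ds/d\tau=\beta+\varphi_\tau/\varphi$, we have $m=\varphi^{-q}j^{-2}$ and $Z=\mu/j$. For $\mu>\mu_c$, \eqref{phi} describes damped motion in a strictly convex potential that is infinite at $0$ and at $\infty$. So $(\varphi,\varphi_\tau)$ converges exponentially to $(\varphi_*,0)$, where $\varphi_*^{-q}=\beta(\mu-\mu_c)$. This proves (b). Since $\theta_B^q\sim T^2/(\beta\mu)$, it also gives the limit of $\theta/\theta_B$ stated in Section 2.

(c) For $\mu=\mu_c$, \eqref{phi} is \eqref{theta} with the constant friction $\beta$. The derivative $\varphi_\tau$ becomes positive, since otherwise $\varphi_{\tau\tau}+\beta\varphi_\tau\ge c>0$ for all $\tau$, which is absurd. The proof of (a) with $\lambda=0$ then gives, for large $\tau$,
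\[
\varphi\approx\tau^{1/q},\qquad \varphi_\tau/\varphi=O(\tau^{-1}),\qquad \varphi_{\tau\tau}/\varphi=O(\tau^{-2}).
\]
So $j\to\beta$, $m\approx1/\tau\approx1/s$ and $m'/m=O(1/s)$. Finally $(\log(e^A\dot\theta))'=m$, and $e^A\dot\theta=j\varphi$.

(d) Put $\mu_0=\mu$ in case IV and $\mu_0=0$ in case V. Then $e^AT^{-\mu_0}$ has a positive limit. Since $e^A\dot\theta$ increases, $\theta\ge cT^{1-\mu_0}$. Therefore $e^A\theta^{1-q}\le CT^{1-q(1-\mu_0)}$, which is integrable because $\mu_0<\mu_c$. So $e^A\dot\theta$ has a finite positive limit. It follows that $\theta\sim cT^{1-\mu_0}$ and
\[
Z\to\frac{\mu_0}{1-\mu_0}<\frac{\mu_c}{1-\mu_c}=\frac q2-1 .\qedhere
\]
\end{proof}

\end{document}
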